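\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}

\begin{document}

\begin{center}
{\Large\bf A sharp lower bound on the holographic de Sitter entropy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
For a holographic conformal theory with a UV cutoff, the entanglement entropy across the de Sitter horizon is the area term of the induced gravitational action plus a correction set by the central charge. We prove that this value is the smallest possible. Among theories dual to Einstein gravity with any number of scalars and a negative potential, with given Newton's constant and UV central charge, the conformal theory has the least entropy. The bound holds in every dimension above two, at finite cutoff, for every Hubble rate and across phase transitions. It is saturated only by anti-de Sitter space. It follows from a monotonicity property of the entropy, which we derive by writing the partition function as the length of a longest timelike curve. In three dimensions we also construct flows whose entropy exceeds the area term by an arbitrary amount at fixed central charges. They show that none of the four $F$-functions proposed by Ghosh, Kiritsis, Nitti and Witkowski is monotonic for all holographic flows, although all four are bounded by the UV central charge.
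}

\vspace{6pt}
\noindent\rule{\textwidth}{1pt}
\vspace{6pt}

If Newton's constant is generated by matter fields, the area law for entanglement \cite{sorkin} can account for the entropy of a horizon \cite{induced}. For de Sitter (dS) space \cite{gibbons} this idea can be tested holographically. One cuts off anti-de Sitter (AdS) space on a dS surface, as in the Randall-Sundrum (RS) model \cite{rs}, and computes the area of the Ryu-Takayanagi surface \cite{ryu} anchored on the horizon. The result agrees with the gravitational entropy \cite{hawking,iwashita,tetradis1}. In refs.~\cite{tetradis2,tetradis3} the agreement was extended to the logarithmic term in four dimensions, and the cutoff was eliminated in favour of the Planck mass. For the $\mathcal N=4$ theory with gauge group $SU(N)$ and Hubble rate $H$, the singular terms are
\be
S_{\rm dS}\simeq\frac{A_H}{4G_4}+N^2\log\left(\frac{N}{\sqrt8\,\pi}\frac{H}{m_{\rm Pl}}\right),
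\qquad m_{\rm Pl}^2=\frac{1}{8\pi G_4},
\label{known}\ee
with $A_H$ the horizon area. Entanglement and gravitational entropy have also been compared for general surfaces \cite{mps}, for a Lovelock bulk \cite{kushihara}, with curvature terms on the brane \cite{kanai}, and for nonconformal matter \cite{benami,gknw}.

These comparisons do not determine the size of the entropy once conformal symmetry is broken. It then depends on a bulk solution that changes with $H$ and is usually known only numerically. We show that eq.~(\ref{known}), completed by its finite terms, survives as a lower bound. The general statement is eq.~(\ref{main}) and its four-dimensional form is eq.~(\ref{four}). The closest inequalities known to us are those of ref.~\cite{abate}, which vary the entangling surface at fixed $H$, the spectral representation of $dS_{\rm dS}/dH$ in ref.~\cite{benami}, and the two-dimensional sum rules of ref.~\cite{loparco}. They do not bound the entropy in terms of the flat-space Newton's constant.

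We consider a boundary of dimension $n\geq3$ and the Euclidean bulk action
\be
I=-\frac{1}{16\pi G_{n+1}}\int d^{n+1}x\sqrt g\,\Big[\mathcal R+n(n-1)\big(v(\phi)-|\partial\phi|^2\big)\Big]+I_{\rm GH},
\label{action}\ee
where $I_{\rm GH}$ is the Gibbons-Hawking term. The scalars take values in any complete Riemannian manifold and are fixed to a value $\phi_b$ on the cutoff surface. As in ref.~\cite{tetradis3}, we keep one copy of the bulk and add no counterterms. The potential is proportional to $-v$, and a critical point of $v$ gives an AdS space of radius $v^{-1/2}$. We assume that $v$ is smooth and that
\be
0<v_{\min}\leq v(\phi)\leq C\,e^{2\kappa\,{\rm dist}(\phi,\phi_b)},\qquad 0\leq\kappa<n.
\label{assume}\ee
This allows flows between fixed points, as well as confining potentials within the bound of ref.~\cite{gubser}. We denote by $L$ any length such that
\be
L^{-2}\leq v(\phi_b).
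\label{Ldef}\ee
For a relevant deformation, with $\phi_b$ downhill from a maximum of the potential, we can take $L$ to be the AdS radius of the UV fixed point. We treat the bulk classically and consider states with the full symmetry of the boundary metric.

The bulk metric then has the form $\nu^2dr^2+a^2(r)\,d\Sigma_k^2$, where $d\Sigma_k^2$ is flat for $k=0$ and is the unit $n$-sphere for $k=1$. The action per unit volume of $\Sigma_k$ is
\be
-\frac{I}{{\rm Vol}(\Sigma_k)}=\frac{n(n-1)}{16\pi G_{n+1}}\int dr\left[\frac{a^{n-2}a'^2-a^n|\phi'|^2}{\nu}+\nu\,\big(ka^{n-2}+a^nv\big)\right].
\ee
The constraint implies that $a'$ does not vanish, so that $s=\log a$ is a good coordinate. Eliminating the lapse $\nu$ turns the integral into $2\cL$, with
\be
\cL=\int_{-\infty}^{t}ds\,PK,\qquad P=e^{ns}\sqrt{v(\phi)+ke^{-2s}},\qquad K=\sqrt{1-q},\qquad q=|\dot\phi|^2.
\label{length}\ee
Dots denote derivatives with respect to $s$, and the cutoff surface lies at $s=t$. This is the proper time along a curve in the Lorentzian metric $P^2(-ds^2+|d\phi|^2)$. The description of such solutions as geodesics is well known \cite{townsend}. What we shall exploit is that the solution of least action is the \emph{longest} curve, so that every trial curve gives a bound on the partition function. From now on $r$ is proper distance. We define
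\be
h=\frac{a'}{a}=\frac{\sqrt{v+ke^{-2s}}}{K},\qquad E=\frac PK=a^nh,
\ee
and the field equations become
\be
\dot E=K\,\partial_sP,\qquad \nabla_s(E\dot\phi)=-K\,\nabla_\phi P.
\label{geod}\ee

Let us establish that a longest curve exists among all Lipschitz paths with $q\leq1$ and $\phi(t)=\phi_b$. We use two standard facts \cite{he}: Lorentzian length is upper semicontinuous under uniform convergence of causal curves on a compact interval, and a causal curve of maximal length between two points is a smooth geodesic. By the Arzel\`a-Ascoli theorem, every sequence of our paths has a locally uniformly convergent subsequence. By eq.~(\ref{assume}), the integrand of $\cL$ is bounded by a multiple of $e^{(n-\kappa)s}+e^{(n-1)s}$, uniformly in the path. It follows that $\cL$ is upper semicontinuous and attains its supremum. Every segment of a longest curve is maximal, so the curve is a geodesic. It is timelike because its length is positive. It therefore has $q<1$ and solves eqs.~(\ref{geod}).

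Its behaviour for $a\to0$ is found by displacing each point $(s,\phi(s))$ to $(s+\lambda\zeta(s),\phi(s))$. The displaced curve has length
\be
\cL(\lambda)=\int_{-\infty}^tds\,P\big(s+\lambda\zeta,\phi(s)\big)\sqrt{(1+\lambda\dot\zeta)^2-q},
\label{displace}\ee
and eq.~(\ref{geod}) gives $\cL'(0)=[E\zeta]^t_{-\infty}$. This must vanish if $\zeta=0$ near the cutoff and $\zeta=1$ for large negative $s$. Thus
\be
E\to0\quad{\rm for}\quad s\to-\infty.
\label{trans}\ee
Suppose that $k=1$ and that $v$ and $\nabla v$ are bounded along the curve. The second of eqs.~(\ref{geod}) then gives $|\nabla_s(a^n\phi')|=O(a^{n+1})$, while $|a^n\phi'|\leq E\to0$. Hence $\phi'=O(a)$ and $a'=1+O(a^2)$, and the geometry closes regularly. Conversely, every regular solution is one of the competing curves. The longest curve is therefore the dominant regular saddle. For an unbounded potential the curve may run to infinity in field space. Eq.~(\ref{trans}) is then the usual requirement that the singular endpoint contribute no boundary term, and we take the longest curve to define the state.

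The first case we need is a flat boundary, with $k=0$ and $t=0$. The longest curve is the Minkowski vacuum. A Rindler horizon of area $A$ extends straight into the bulk, and its entropy is $A/4G_n$, with
\be
\frac1{G_n}=\frac{B}{G_{n+1}},\qquad B=\int dr\,a^{n-2}=\int_{-\infty}^0ds\,e^{(n-2)s}\frac{K}{\sqrt v}.
\label{Geff}\ee
This is the RS expression for the induced Newton's constant. For AdS space of radius $L$ it gives $B=L/(n-2)$, which is the definition of ref.~\cite{tetradis3} written for the induced metric. If there are degenerate vacua, we choose one with the largest $B$. Such a vacuum exists because $B$ is itself a Lorentzian length, and so is upper semicontinuous. We shall see that this is the value selected by the limit $H\to0$.

The second case is a dS boundary of radius $R=1/H$, with $k=1$ and $t=\log R$. Let $Y(t)$ be the maximal length. Shifting $s$ by $t$ gives $Y=R^nf(H^2)$, with
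\be
f(x)=\max_\phi\cL_x[\phi],\qquad \cL_x[\phi]=\int_{-\infty}^0ds\,e^{ns}\sqrt{v+xe^{-2s}}\,K.
\label{fdef}\ee
The effective Lagrangian on dS space, to all orders in the curvature, is $n(n-1)f/(8\pi G_{n+1})$. The function $f$ is continuous on $[0,\infty)$, since $|f(H_1^2)-f(H_2^2)|\leq|H_1-H_2|/(n-1)$. It need not be differentiable, because different saddles may exchange dominance. Where several longest curves exist, what follows holds for any choice among them.

Along a longest curve we define
\be
u=\frac{1}{1+a^2v},\qquad w=\frac1{a'^2}=uK^2,\qquad m=wE=\frac{a^{n-2}}{h},
\ee
so that $0<w\leq u<1$. Direct differentiation gives
\be
\partial_sP=(n-u)P,\qquad\partial_s^2P=\big[n^2-2(n-1)u-u^2\big]P,
\label{Pders}\ee
and eq.~(\ref{geod}), together with $m=a^{2n-2}/E$, gives
\be
\dot E=(n-nq-w)E,\qquad\dot m=(n-2+nq+w)m.
\label{Em}\ee
We also define a running AdS radius by $\ell^{-2}=h^2-a^{-2}=v+h^2q$. From eq.~(\ref{Em}) we find $d\ell^{-2}/ds=-2nh^2q\leq0$, which is the holographic $c$-theorem \cite{fgpw} for curved slices. At the cutoff $\ell^{-2}\geq v(\phi_b)$, so that $\ell\leq L$ everywhere. In terms of $\mu=1/a'$,
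\be
0<\mu(a)=\left(1+\frac{a^2}{\ell^2}\right)^{-1/2}\leq\ \mu_L(a)\equiv\left(1+\frac{a^2}{L^2}\right)^{-1/2}.
\label{mu}\ee

The minimal surface anchored on the dS horizon is the bulk horizon. To see this, write the metric of the time-symmetric slice as $(a/\varrho)^2(d\varrho^2+\varrho^2d\Omega_{n-1}^2)$, with $d\varrho/\varrho=dr/a$. Since $a'>1$, the conformal factor increases with $\varrho$. (If $\varrho$ has a positive lower limit, we extend the factor by zero.) Orthogonal projection on the equatorial plane therefore does not increase lengths. Any surface homologous to a hemisphere projects onto the entire equatorial disc, so the disc has the least area. With $\omega_{n-2}$ the volume of the unit $(n-2)$-sphere, the entropy is
\be
S_{\rm dS}=\frac{\omega_{n-2}}{4G_{n+1}}\,\sigma,\qquad\sigma=\int_0^Rda\,a^{n-2}\mu=\int_{-\infty}^tds\,m=nY-E(t).
\label{entropy}\ee
The last equality follows by integrating $\dot E=nPK-m$ with the condition (\ref{trans}). We shall also need
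\be
J=\int_0^Rda\,a^{n-2}\mu^3=\int_{-\infty}^tds\,mw.
\label{Jdef}\ee
We write $f_L$, $\sigma_L$ and $J_L$ for the same quantities in AdS space of radius $L$. They satisfy
\be
2R^{n-2}f_L'=\sigma_L,\qquad 4R^{n-4}f_L''=-J_L,\qquad R\frac{d\sigma_L}{dR}=(n-2)\sigma_L+J_L.
\label{ads}\ee

We turn to the dependence on $R$, which is the central step. If $\zeta(t)=1$, the displaced curve is a trial curve for the radius $Re^\lambda$. Thus $Y(t+\lambda)\geq\cL(\lambda)$, with equality at $\lambda=0$, and $\cL'(0)=E(t)$. We choose
\be
\zeta(s)=\min\left\{2,\ \exp\int_s^tds'\,w(s')\right\}.
\label{zeta}\ee
Then $|\dot\zeta|\leq2w\leq2K^2$, so that the square root in eq.~(\ref{displace}) equals $K(1+O(\lambda))$ uniformly in $s$. The displaced curve is timelike for small $\lambda$. The first two derivatives of the integrand with respect to $\lambda$ are bounded by a multiple of $PK$, so $\cL(\lambda)$ is twice continuously differentiable. Using eq.~(\ref{Pders}) we obtain
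\be
\cL''(0)=\int_{-\infty}^tds\,E\left[\Big(n^2K^2-2(n-1)w-\frac{w^2}{K^2}\Big)\zeta^2+2(n-u)\zeta\dot\zeta-\frac{q}{K^2}\dot\zeta^2\right].
\ee
By eqs.~(\ref{Em}), the integrand is identically equal to
\be
\frac{d}{ds}\Big[(nE-m)\zeta^2\Big]+mq\left[n\zeta^2-\frac{(\dot\zeta+w\zeta)^2}{wK^2}\right],
\ee
as one checks by comparing the coefficients of $\zeta^2$, $\zeta\dot\zeta$ and $\dot\zeta^2$. The total derivative contributes $nE(t)-m(t)$, and the second of eqs.~(\ref{Em}) gives $m(t)=(n-2)\sigma+J+n\int ds\,mq$. Combining these results with eq.~(\ref{entropy}), we find
\be
(\partial_\lambda-n)(\partial_\lambda-n+2)\cL\,\Big|_{\lambda=0}
=-J+\int_{-\infty}^tds\,mq\left[n(\zeta^2-1)-\frac{(\dot\zeta+w\zeta)^2}{wK^2}\right]\geq-J.
\label{key}\ee
The inequality is the reason for the choice (\ref{zeta}). Where $\zeta<2$, we have $\dot\zeta+w\zeta=0$ and $\zeta\geq1$. Where $\zeta=2$, the bracket equals $3n-4u$, which is positive.

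In terms of $x=R^{-2}$, we have shown that $f$ is touched from below at every $x>0$ by a $C^2$ function $\tilde f$. At the point of contact
\be
2R^{n-2}\tilde f'=\sigma,\qquad4R^{n-4}\tilde f''\geq-J\geq-J_L(R)=4R^{n-4}f_L''.
\label{support}\ee
It follows that \emph{$f-f_L$ is a convex function of $H^2$}. Otherwise, for some small $\delta>0$, the difference between $f-f_L+\delta x^2$ and one of its chords would have an interior maximum. The same would be true with $\tilde f$ in place of $f$, in contradiction with eq.~(\ref{support}).

Convexity has two immediate consequences. First, $f$ is differentiable except at countably many points, and away from them $S_{\rm dS}=A_Hf'(H^2)/(2G_{n+1})$. This is the Wald entropy \cite{wald} of the full effective Lagrangian, in agreement with refs.~\cite{benami,gknw}. At the exceptional points the entropy lies between the values given by the one-sided derivatives. Second, $(\sigma-\sigma_L)/R^{n-2}$ is a nonincreasing function of $R$. This is a counterpart, for the dS horizon, of the flat-space area theorem \cite{ctt}. In particular, any jumps or other singular variation of $\sigma(R)$ are downward, so an upper bound on $d\sigma/dR$ that holds almost everywhere can be integrated. Since $f''\geq\tilde f''$ wherever $f''$ exists, we have almost everywhere
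\be
R\frac{d\sigma}{dR}\leq(n-2)\sigma+J.
\label{diffineq}\ee
As $J\leq\sigma$, the positive function $\sigma/R^{n-1}$ is nonincreasing, and $\sigma$ is locally bounded away from zero.

The inequality (\ref{diffineq}) can be closed by estimating $J$ in terms of the entropy itself. We define $\rho(R)$ as the dS radius at which the conformal theory would have the same entropy:
\be
\sigma_L(\rho)=\sigma(R).
\ee
Eq.~(\ref{mu}) implies $\rho\leq R$. Let $\bar\mu$ equal $\mu_L$ for $a<\rho$ and vanish for $a>\rho$, so that $a^{n-2}(\mu-\bar\mu)$ integrates to zero. Then
\be
J-J_L(\rho)\leq\int_0^Rda\,a^{n-2}(\mu-\bar\mu)\,\mu_L^2
=\int_0^Rda\,a^{n-2}(\mu-\bar\mu)\big[\mu_L^2(a)-\mu_L^2(\rho)\big]\leq0,
\label{rearr}\ee
because the two factors in the last integrand have opposite signs. Eqs.~(\ref{diffineq}) and (\ref{ads}) now give $R\,d\sigma/dR\leq\rho\,\sigma_L'(\rho)$, or $d\log\rho/d\log R\leq1$. We conclude that
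\be
\frac{\rho(R)}{R}\ \text{ is a nonincreasing function of }R.
\label{mono}\ee

The limit of this ratio for $R\to\infty$ is fixed by Newton's constant. For every path, $\cL_0\leq\cL_x\leq\cL_0+xB/2$, and $(\cL_x-\cL_0)/x\to B/2$ for $x\to0$. Here $B$ is the functional (\ref{Geff}), which is bounded because $v\geq v_{\min}$. Let $\phi_x$ be a longest curve for $x>0$, and $\phi_0$ the flat vacuum chosen above. Then
\be
\frac{\cL_x[\phi_0]-\cL_0[\phi_0]}{x}\leq\frac{f(x)-f(0)}{x}\leq\frac12B[\phi_x].
\ee
Since $\cL_0[\phi_x]\geq f(0)-O(x)$, every limit of the curves $\phi_x$ is a flat vacuum. Upper semicontinuity gives $\limsup B[\phi_x]\leq B[\phi_0]$, and so $f'(0)=B[\phi_0]/2$. The function $f_L'$ is continuous at $x=0$ for $n\geq3$, and convexity then implies that the one-sided derivatives of $f$ tend to $f'(0)$. This proves that $S_{\rm dS}/A_H\to1/(4G_n)$ for $H\to0$, for every potential in our class. As $\sigma_L(\rho)\simeq L\rho^{n-2}/(n-2)$ for large $\rho$, the limit of $(\rho/R)^{n-2}$ is $(n-2)B/L$.

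By eq.~(\ref{mono}), $\rho/R$ is never smaller than its limit. In terms of the area law and the central charge,
\be
S_0=\frac{A_H}{4G_n},\qquad\cC=\frac{\omega_{n-2}L^{n-1}}{4G_{n+1}},
\ee
we arrive at our main result. \emph{For every theory (\ref{action}) that satisfies eqs.~(\ref{assume}) and (\ref{Ldef}), and for every $H>0$,}
\be
S_{\rm dS}\ \geq\ \cC\int_0^{y_0}\frac{y^{n-2}\,dy}{\sqrt{1+y^2}},\qquad y_0^{\,n-2}=(n-2)\frac{S_0}{\cC}.
\label{main}\ee
The cutoff does not appear explicitly. Equality holds for AdS space of radius $L$, and in no other case. Indeed, equality at one radius makes $\rho/R$ constant at all larger radii, so that eq.~(\ref{rearr}) is saturated almost everywhere. Since $\mu>0$, this requires $\rho=R$. Eq.~(\ref{mono}) and $\rho\leq R$ then give $\rho=R$ for all $R$. Hence $\ell=L$ throughout the bulk and the scalars are constant.

In four dimensions we set $N^2=\pi L^3/(2G_5)$. This is four times the Euler anomaly coefficient of the fixed point with radius $L$, and it has its usual meaning for the $\mathcal N=4$ theory. The bound becomes
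\be
S_{\rm dS}\ \geq\ \sqrt{S_0(S_0+N^2)}-N^2\sinh^{-1}\!\left(\frac{\sqrt{S_0}}{N}\right).
\label{four}\ee
For $S_0=8\pi^2m_{\rm Pl}^2/H^2\gg N^2$, the right-hand side is
\be
\frac{A_H}{4G_4}+N^2\log\left(\frac{N}{\sqrt8\,\pi}\frac{H}{m_{\rm Pl}}\right)+N^2\left(\frac12-\log2\right)+O\!\left(\frac{N^4}{S_0}\right).
\ee
The first two terms are those of eq.~(\ref{known}). Once $m_{\rm Pl}$ is held fixed, a relevant deformation can only raise the entropy. In three dimensions $\cC$ is the sphere free energy $F=\pi L^2/(2G_4)$, and
\be
S_{\rm dS}\ \geq\ \sqrt{S_0^2+F^2}-F.
\label{three}\ee

For small $H$ the UV central charge can be replaced by the IR one. Suppose that the flat vacuum is unique and ends at a fixed point of radius $L_{\rm IR}$. The curves $\phi_x$ then converge to $\phi_0$. For fixed $\theta<1$ and $a\leq\theta R$, the monotonicity of $\ell$ gives $\ell^{-2}\geq v(\phi_x(\log\theta))$. This is arbitrarily close to $L_{\rm IR}^{-2}$ if we take first $R$ large and then $\theta$ small. The remaining range contributes at most $L^3\int_{\theta R}^Rda\,a^{n-5}$ to $J$. Therefore $\limsup J\leq L_{\rm IR}^2$ for $n=3$, and $\limsup J/\log R\leq L_{\rm IR}^3$ for $n=4$. Integrating eq.~(\ref{diffineq}) from $R$ to infinity gives, for $H\to0$,
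\be
S_0-S_{\rm dS}\leq F_{\rm IR}+o(1)\quad(n=3),\qquad
S_0-S_{\rm dS}\leq\big(N_{\rm IR}^2+o(1)\big)\log\frac1{HL}\quad(n=4).
\ee

One may ask whether the correction to the area law also stays above its IR value, and interpolates monotonically between the fixed points. For $n=3$ this was proposed in ref.~\cite{gknw}, and confirmed numerically for a range of potentials with two extrema. A proof was left open. With $D=R\,d/dR$, the four functions considered there are the limits, as the cutoff is removed, of
\be
\begin{aligned}
\cF_4&=\frac{3\pi}{2G_4}\big[R^3f(0)+Rf'(0)-Y\big],&\qquad\cF_3&=\left(1-\tfrac13D\right)\cF_4=S_0-S_{\rm dS},\\
\cF_2&=(1-D)\cF_4,&\cF_1&=(1-D)\cF_3=\left(1-\tfrac13D\right)\cF_2.
\end{aligned}
\label{Fs}\ee
At a phase transition $\cF_1$ is understood as a distribution. If $X=o(R^p)$ for large $R$, then
\be
X(R)=pR^p\int_R^\infty\frac{dR'}{R'^{\,p+1}}\left(1-\frac Dp\right)X(R').
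\label{average}\ee
The functions $\cF_2$, $\cF_3$ and $\cF_4$ are all $o(R)$. They are therefore averages of $\cF_1$ with positive weights, and $\cF_4$ is also an average of $\cF_2$ and of $\cF_3$. Eq.~(\ref{diffineq}) and $J_L<L^2$ give $\cF_1\leq F$. This proves one part of the proposal:
\be
\cF_i(R)\leq F_{\rm UV}\qquad\text{for }i=1,\dots,4\text{ and all }R.
\label{Fbound}\ee

Monotonicity, however, does not hold. Failures of $\cF_1$ are known for free scalars and vector models \cite{benami,santoni,scardino}. We now show that all four functions fail in the holographic setting of ref.~\cite{gknw} itself, with one scalar and a potential that is monotonic between two neighbouring extrema. We set $L_{\rm UV}=1$ and fix a UV dimension $2<\Delta<3$. For small $\eta>0$, let $b(\phi)$ be a smooth odd function of period 4, with $0<b\leq1/4$ and $b'\leq5/2$ for $0<\phi<2$, and
\be
b=\begin{cases}(3-\Delta)\phi&\text{near }\phi=0,\\[2pt]
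\sqrt{\eta^2+4(\phi-1)^2}&\text{for }|\phi-1|\leq1/16,\\[2pt]
2-\phi&\text{near }\phi=2.\end{cases}
\ee
We choose the interpolation between these regions so that $\int_0^2b\,d\phi$ does not depend on $\eta$. Following the superpotential method \cite{super}, we define
\be
W=\exp\left(3\int_0^\phi b\right),\qquad v=W^2(1-b^2).
\ee
Then $v'/v=2b\,[3-b'/(1-b^2)]$ is positive for $0<\phi<2$, and $v\geq1$ everywhere. The fixed point at $\phi=0$ is perturbed by an operator of dimension $\Delta$, and the IR fixed point is at $\phi=2$. Neither central charge depends on $\eta$. For any path, with $\xi=\dot\phi+b$,
\be
W(1+b\dot\phi)-\sqrt v\,K=\frac{W\xi^2}{1+b\dot\phi+\sqrt{1-b^2}\,K}\geq\frac{\xi^2}{3}.
\label{bps}\ee
As $a^3W(1+b\dot\phi)$ is the derivative of $a^3W/3$, the unique flat vacuum $\phi_0$ is the solution of $\dot\phi=-b$. Along it, $K/\sqrt v=1/W$.

We take $0<\phi_b<1$ and shift the radial variable from $s$ to $z$, so that $\phi_0=1$ at $z=0$. The cutoff lies at $z=z_b>0$, and on the sphere $a=\hat Re^z$ with $\hat R=Re^{-z_b}$. The continuum limit at fixed source is $z_b\to\infty$, with $\hat R$ the radius in the field-theory metric. Expanding $P$ to first order in the curvature defines the functional
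\be
T[\phi]=\int_{-\infty}^{z_b}dz\left(a^3\sqrt v+\frac{a}{2\sqrt v}\right)K,\qquad T[\phi_0]=R^3f(0)+Rf'(0).
\ee
The remainder $\sqrt v+1/(2a^2\sqrt v)-\sqrt{v+a^{-2}}$ is positive and decreases with $v$. For $v=1$, its integral with weight $a^2$ over $0<a<\infty$ is $1/3$. Thus $T-1/3\leq\cL\leq T$ for every path, and
\be
-3M\leq\frac{\cF_4}{F_{\rm UV}}\leq1-3M,\qquad M=\sup_\phi\big(T[\phi]-T[\phi_0]\big).
\label{sandwich}\ee

A lower bound on $M$ is given by the path that follows $\phi_0$ for $z>0$ and stays at $\phi=1$ for $z<0$. Let $W_1=W(1)$, which is less than 3. The term cubic in $a$ decreases by $\hat R^3W_1(1-\sqrt{1-\eta^2})/3\leq\eta^2\hat R^3$. The linear term increases by at least
\be
\frac{\hat R}{2}\int_{-\infty}^0dz\,e^z\left(\frac1{W_1}-\frac1{W(\phi_0)}\right),
\label{gain}\ee
where the integrand is nonnegative. Near $z=0$ the vacuum is $\phi_0=1-(\eta/2)\sinh2z$. It reaches $1+1/16$ at a point with $e^{-2z}\leq1+1/(4\eta)\leq1/\eta$. Beyond this point $W\geq W_1e^{3/256}$, and $1-e^{-3/256}>1/100$. The expression (\ref{gain}) is therefore at least $\sqrt\eta\,\hat R/600$, and
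\be
\frac{\cF_4}{F_{\rm UV}}\leq1+3\eta^2\hat R^3-\frac{\sqrt\eta\,\hat R}{200}.
\label{counter}\ee
For $\hat R=\eta^{-2/3}$ the right-hand side is $4-\eta^{-1/6}/200$. It is independent of the cutoff and tends to $-\infty$ for $\eta\to0$.

It remains to check that our subtraction agrees with that of ref.~\cite{gknw} for $z_b\to\infty$. There the counterterms proportional to $\hat R^3$ and $\hat R$ are fixed by requiring $\cF_4$ to stay finite at large radius. By eq.~(\ref{sandwich}), it suffices to bound $M$ uniformly in $\hat R$ and $z_b$, at fixed $\eta$. Let $U(\phi)=\int_{-\infty}^0dz\,e^z/W$, evaluated on the solution of $\dot\phi=-b$ that takes the value $\phi$ at $z=0$. The derivative of this solution with respect to that value is $\exp\int_z^0b'=O(e^{(3-\Delta)|z|})$, because it spends a bounded time away from the fixed points. For $\Delta>2$ the function $U$ therefore has a bounded derivative, and it satisfies $U-bU'=1/W$. Dividing eq.~(\ref{bps}) by $v$ gives
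\be
\frac K{\sqrt v}\leq\frac1W+\frac{b\,\xi}{W(1-b^2)}\leq U+U'\dot\phi+2c\,|\xi|,
\ee
for some constant $c$. The total derivatives of $a^3W/3$ and $aU/2$ integrate to $T[\phi_0]$. Since $|\xi|\leq2$, we obtain
\be
T[\phi]-T[\phi_0]\leq\int dz\left(c\,a|\xi|-\frac{a^3\xi^2}{3}\right)\leq\int_0^\infty\frac{da}{a}\min\left\{2ca,\frac{3c^2}{4a}\right\}<\infty,
\ee
as required.

For small $\eta$, the continuum function $\cF_4$ thus falls below any prescribed negative number. By eq.~(\ref{average}), so does each of the other three at some radius. As $F_{\rm IR}>0$, none of them interpolates monotonically between $F_{\rm UV}$ and $F_{\rm IR}$. For $\cF_3$ this means that $S_{\rm dS}-S_0$ can be arbitrarily large at fixed $F_{\rm UV}$ and $F_{\rm IR}$. The mechanism is visible in the trial path. Stopping the flow halfway costs very little vacuum energy and increases $1/G_n$, so that a small curvature is enough to favour it.

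Extending eq.~(\ref{known}) beyond conformal matter meets two obstacles:
\begin{itemize}
\item
The dS entropy and Newton's constant are integrals over different bulk geometries, which cannot be compared point by point.
\item
The dominant geometry can change discontinuously with $H$, so that an expansion in the curvature does not control the entropy.
\end{itemize}
Both are overcome by the maximum principle (\ref{fdef}), through which the solution at one Hubble rate constrains the partition function at every other. The outcome is that the area law is universal for $H\to0$, and that the central charge limits how far the entropy can fall below it at any $H$. The three-dimensional example shows that it does not limit how far the entropy can rise above it.

Our proof relies on a two-derivative bulk action with a negative potential, and on the classical approximation. It does not cover higher-curvature terms in the bulk or $1/N$ corrections. The bound (\ref{main}), on the other hand, involves only $H$, $G_n$ and the central charge. Whether a bound of this type holds for theories of induced gravity without a holographic dual is an open question.

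\end{document}
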